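# Sharp threshold for Bose-enhanced decay of Gaussian-type I-balls in 3+1 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An I-ball coupled to a light scalar field decays exponentially above a critical coupling. This coupling has been obtained from numerical fits and, for fast daughter particles, from a ray approximation. We determine it for the Gaussian-type I-ball over the whole range of daughter masses allowed by two-body decay, including the slow regime where rays cannot be used. In each partial wave, growth begins when the phase shifts of an attractive and a repulsive static Gaussian potential differ by $\pi/2$. We prove that this criterion is exact for the two resonant harmonics. For the full time-periodic equation we prove that it is asymptotically exact for large I-balls, uniformly in the daughter mass. The main step is a monotonicity formula which prevents an instability from starting at a detuned frequency. The smallest critical coupling over all these masses and all angular momenta is asymptotically $2.684/(m_\phi R)^2$.

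## I. Introduction

I-balls, or oscillons, are localized oscillations of a real scalar field whose long lifetime is due to an adiabatic invariant [1]. If they form after inflation, their decay can control reheating. Hertzberg showed that Bose enhancement makes the decay exponential when daughter particles are created faster than they escape [2].

Kawasaki and Yamada studied this effect numerically for a Gaussian I-ball of radius $R$ and frequency $m_\phi$ [3]. For daughters with momentum $p_\chi$, velocity $v_\chi$ and angular momentum $l$, they fitted the critical coupling by

$$
g^*\simeq\frac{1.2\,v_\chi}{m_\phi R\sqrt{1-l(l+1)/(p_\chi R)^2}}. \tag{1}
$$

They noted that this fit fails for slow daughters, and estimated a floor $g^*_{\min}\simeq2/(m_\phi R)^2$ for $l=0$. Recent studies also locate the threshold through simulations and escape-rate estimates [4,5].

The closest analytic work is that of Levkov, Panin and Tkachev on photon emission from axion stars [6]. In the eikonal approximation they showed that resonance begins when the gain integrated along a ray reaches $\pi/2$, a condition also familiar from backward-wave oscillators [7]. The ray equations form a Zakharov–Shabat system, whose threshold and spectrum were analyzed by Klaus and Shaw [8]. This description requires $p_\chi R\gg1$, so it excludes the region in which the threshold is lowest.

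In this paper we remove that restriction. Our result is

$$
g_l^*=\frac{2\,\Gamma_l(p_\chi R)}{(m_\phi R)^2}\,[1+o(1)]\qquad(m_\phi R\to\infty), \tag{2}
$$

uniformly for $0\le m_\chi\le m_\phi/2$. Here $\Gamma_l(P)$ is the value of $\gamma$ at which the phase shifts of the potentials $\mp\gamma e^{-r^2/2}$, at momentum $P$, differ by $\pi/2$.

Section II sets up the Floquet problem. Section III derives the criterion and proves that it is exact for the resonant harmonics. Section IV treats its limiting cases and proves Eq. (2). Sections V and VI contain the discussion and conclusions.

## II. Gaussian-type I-ball and the daughter field

For a potential $\propto\phi^{2(1-K)}$ with $0<K\ll1$, the I-ball has an approximately Gaussian profile with $m_\phi R\simeq K^{-1/2}$ [3]. The limit in Eq. (2) is therefore the one in which the profile is derived. As in Ref. [3], we treat the I-ball as a fixed background, so that

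$$
\ddot\chi-\Delta\chi+m_\chi^2\chi+g\,m_\phi^2\,e^{-r^2/2R^2}\cos(m_\phi t)\,\chi=0. \tag{3}
$$

We take $g>0$, measure lengths and times in units of $R$, and define

$$
m=m_\phi R,\quad M=m_\chi R,\quad P=\sqrt{m^2/4-M^2},\quad \gamma=\tfrac12gm^2,
$$

$$
f=e^{-r^2/2},\qquad W=\gamma f,\qquad V=l(l+1)/r^2 .
$$

A *growing mode* is a nonzero finite-energy solution $\chi=\sum_n\chi_n e^{-i(\omega+nm)t}$ with $\operatorname{Im}\omega>0$. The critical coupling $g_l^*$ is the infimum of the couplings for which such a mode exists in partial wave $l$. The harmonics obey

$$
(-\Delta-z_n)\chi_n+W(\chi_{n-1}+\chi_{n+1})=0,\qquad z_n=(\omega+nm)^2-M^2. \tag{4}
$$

Relabelling and complex conjugation allow us to write $\omega=m/2+\zeta/m$ with $0\le\operatorname{Re}\zeta\le m^2/2$. Then

$$
z_{0}=P^2+\frac{\zeta^2}{m^2}+\zeta,\qquad z_n-z_{n-1}=2(\zeta+nm^2). \tag{5}
$$

Let $G(z)=(-\Delta-z)^{-1}$. Its kernel is $e^{ik|x-y|}/(4\pi|x-y|)$, where $k^2=z$ and $\operatorname{Im}k\ge0$. We use the following standard facts [9]. If $w_1,w_2$ are bounded by Gaussians, then $w_1G(z)w_2$ is Hilbert–Schmidt, analytic off $[0,\infty)$, and continuous up to either side of this cut. Uniformly in $z$,

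$$
\|w_1G(z)w_2\|\le\frac{C}{1+|k|},\qquad \|w_1\nabla G(z)w_2\|\le C. \tag{6}
$$

Put $a(z)=f^{1/2}G(z)f^{1/2}$, and let $a_l(z)$ be its restriction to partial wave $l$. We define the continuous function

$$
\Gamma_l(P)=\|a_l(P^2+i0)\|^{-1},\qquad P\ge0. \tag{7}
$$

## III. Method to determine the critical coupling

### A. Relation to static scattering

We need one elementary fact.

**(S)** *A compact operator $B$ with $B^T=B$ has singular value $1$ if and only if $x=-B\bar x$ has a nonzero solution.*

Indeed, the antilinear map $Jx=-B\bar x$ satisfies $J^2=BB^\dagger$. If $J^2y=y\neq0$, then $y+Jy$ and $i(y-Jy)$ are fixed by $J$ and are not both zero. The converse is immediate.

Let $P>0$, and let $\delta_l(s)$ be the phase shift of the potential $sf$, chosen continuously with $\delta_l(0)=0$. If $\psi_s$ is the real regular radial solution of unit asymptotic amplitude, the Wronskian identity gives $d\delta_l/ds=-P^{-1}\int f\psi_s^2\,dr$. Hence

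$$
\theta_l(\gamma,P)\equiv\delta_l(-\gamma)-\delta_l(\gamma)=\frac1P\int_{-\gamma}^{\gamma}ds\int_0^\infty f\psi_s^2\,dr \tag{8}
$$

increases strictly from zero.

By (S), $\gamma a_l(P^2+i0)$ has singular value $1$ exactly when $(-\Delta-P^2)u+W\bar u=0$ has a nonzero regular outgoing solution. The real and imaginary parts of $u$ see the potentials $+W$ and $-W$. They can combine into a purely outgoing wave exactly when $\cos\theta_l=0$. The smallest such $\gamma$ is (7), so

$$
\theta_l\big(\Gamma_l(P),P\big)=\frac\pi2. \tag{9}
$$

Physically, the two quadratures of the daughter field see the I-ball as a barrier and as a well. At (9) their standing waves differ in phase by a quarter cycle, and radiation can leave without any incident wave.

### B. The two resonant harmonics

Keeping $u=\chi_0$ and $v=\chi_{-1}$, and dropping $\zeta^2/m^2$, gives

$$
(-\Delta-P^2-\zeta)u+Wv=0,\qquad(-\Delta-P^2+\zeta)v+Wu=0. \tag{10}
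$$

We justify this reduction in Sec. IV C. The square-integrable solutions with $\operatorname{Im}\zeta>0$ correspond to zeros of

$$
D(\zeta)=\det\big[1-\gamma^2a_l(P^2+\zeta)\,a_l(P^2-\zeta)\big].
$$

This function is analytic in the upper half-plane and continuous up to the real axis.

**Theorem 1.** *For every $l\ge0$ and $P\ge0$, the system (10) has a growing mode if and only if $\gamma>\Gamma_l(P)$. For $\gamma<\Gamma_l(P)$, $D$ has no zeros in the closed upper half-plane.*

Equation (9) concerns only $\zeta=0$. The difficulty is that a pair of daughters with unequal energies might become unstable first. The following statement excludes this.

**Proposition.** *For every $\gamma>0$, $l\ge0$ and $P\ge0$, $D(\nu)\ne0$ for all real $\nu\neq0$.*

*Proof of Theorem 1.* For $\gamma<\Gamma_l$ we have $D(0)=\det(1-\gamma^2a_la_l^\dagger)>0$. By the Proposition, $D$ then has no real zeros. By (6), its zeros stay in a bounded set, and there are none for small $\gamma$. The argument principle shows that there are none for any $\gamma<\Gamma_l$. At $\gamma=\Gamma_l$, a zero in the open half-plane would persist at slightly smaller $\gamma$, which is impossible.

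For $\gamma>\Gamma_l$, the continuous function $\gamma\|a_l(P^2+it)\|$ exceeds $1$ for small $t>0$ and tends to zero as $t\to\infty$. Where it equals $1$, we have $D(it)=0$. ∎

We now prove the Proposition. By the symmetry $(u,v,\zeta)\to(\bar v,\bar u,-\bar\zeta)$ we may take $\nu>0$. A zero of $D(\nu)$ would give a nonzero regular solution of the radial equations

$$
u''=(V-k_1^2)u+Wv,\qquad v''=(V-k^2)v+Wu, \tag{11}
$$

where $k_1^2=P^2+\nu$ and $k^2=P^2-\nu$, with $u\sim\alpha e^{ik_1r}$ at infinity. The current $\operatorname{Im}(\bar uu'+\bar vv')$ is constant, and regularity makes it zero.

For a momentum $k>0$, let $H\sim e^{ikr}$ be the free outgoing radial solution. Its squared modulus is [10]

$$
\rho=|H|^2=1+\sum_{j=1}^lc_j\,(kr)^{-2j},\qquad c_j>0. \tag{12}
$$

Thus $\rho\ge1$ and $\rho'\le0$. The phase of $H$ has derivative $k/\rho$.

### C. Case of one open channel

Suppose $k^2\le0$. At infinity $v\sim\beta h$, where $h$ is the positive nonincreasing free solution. This carries no current, so $\alpha=0$. Consequently

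$$
u(r)=\int_r^\infty K_1(r,s)\,Wv\,ds,\qquad v(r)=\beta h(r)+\int_r^\infty K_2(r,s)\,Wu\,ds,
$$

where $K_1,K_2$ are the free Volterra kernels of the two channels. These equations have a unique solution, obtained by iteration. Hence $\beta\neq0$, and we set $\beta=1$.

Since $V-k^2\ge0$, the kernel $K_2(r,s)$ is nonnegative and decreasing in $r$ for $r<s$. A nonnegative $u$ therefore produces a nonincreasing $v\ge h$.

Let $\rho_1$ denote (12) at momentum $k_1$. Taking the phase $t$ of the free wave between $r$ and $s$ as integration variable gives

$$
u(r)=\frac{\sqrt{\rho_1(r)}}{k_1^2}\int_0^\infty\big(\rho_1^{3/2}Wv\big)\big(s(t)\big)\,\sin t\,dt .
$$

This is nonnegative whenever $v$ is positive and nonincreasing. The iteration therefore preserves both properties. Its limit satisfies $v\ge h$, contradicting $v(0)=0$.

### D. Case of two open channels

Now let $0<k<k_1$, so that $v\sim\beta e^{-ikr}$. The vanishing current gives $k_1|\alpha|^2=k|\beta|^2\ne0$. The solution and its complex conjugate are independent, so they span the two-dimensional space of regular solutions. It follows that *every real regular solution* has asymptotic amplitudes $C_u,C_v$ satisfying

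$$
k_1C_u^2=kC_v^2. \tag{13}
$$

We show that the real solution with $u,v=r^{l+1}(1+O(r^2))$ violates (13). The tool is a two-channel analogue of the Sonin–Pólya monotone function.

Define

$$
q=k_1-k,\qquad d=v-u,\qquad L=\partial_r^2+k^2-V,\qquad\Psi=(u,v)^T .
$$

Then $L\Psi=\mathcal A\Psi$ and $Ld=2\nu u-Wd$, where

$$
\mathcal A=\begin{pmatrix}-2\nu&W\\ W&0\end{pmatrix}.
$$

The matrix $\mathcal C=\mathcal A+(qk_1-W)\mathbb 1$ commutes with $\mathcal A$. Using $2\nu=q(k_1+k)$, we find

$$
\Psi^T\mathcal C\Psi=q(k_1v^2-ku^2)-Wd^2,
$$

$$
\Pi\equiv\Psi^T\mathcal C\mathcal A\Psi=(Wd-qku)^2+q^2(kk_1+W)u^2\ge0 .
$$

Write $E(\psi)=|H\psi'-H'\psi|^2$ and $Z=H\Psi'-H'\Psi$, and set

$$
\Theta=Z^\dagger\mathcal CZ-\rho\Pi=q\big[k_1E(v)-kE(u)\big]-WE(d)-\rho\Pi. \tag{14}
$$

At the origin, $E(u)$ and $E(v)$ tend to the same constant $c>0$, while $E(d)$ and $\rho\Pi$ tend to zero. At infinity, $\rho\to1$ and $W\to0$. Thus

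$$
\Theta(0)=q^2c>0,\qquad\Theta(\infty)=qkk_1\,(kC_v^2-k_1C_u^2). \tag{15}
$$

Since $Z'=H\mathcal A\Psi$, the derivative of $Z^\dagger\mathcal CZ$ at fixed $W$ is $\rho\Pi'-\rho'\Pi$. Including the variation $W'=-rW$, we obtain

$$
\Theta'=-2\rho'\Pi+rW\,Q,\qquad Q=E(d)+\rho\,(q^2u^2-2qk\,ud+2Wd^2). \tag{16}
$$

The first term is nonnegative. For $l=0$ the second is also nonnegative, because $Q=d'^2+(qu-kd)^2+2Wd^2$.

For general $l$, put $d=\sqrt\rho\,y$. The identity $L\sqrt\rho=k^2\rho^{-3/2}$ gives

$$
E(d)=\rho^2y'^2+k^2y^2,\qquad\rho\,d\,Ld=\rho y(\rho y')'+k^2y^2 .
$$

Let $\vartheta=2k/(k_1+k)\in(0,1)$. Then $2qku=\vartheta(Ld+Wd)$, so

$$
q^2u^2-2qk\,ud=\Big(qu-\frac{kd}{\rho^2}\Big)^2-\frac{k^2d^2}{\rho^4}-\vartheta(1-\rho^{-2})\,d\,(Ld+Wd).
$$

Insert this into $Q$ and discard the square. The remaining terms proportional to $Wd^2$ and $k^2y^2$ have nonnegative coefficients. Therefore

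$$
Q\ge\vartheta\big[\rho^2y'^2-(\rho-\rho^{-1})\,y(\rho y')'\big]. \tag{17}
$$

**Lemma.** *With $\rho$ and $y$ as above,*

$$
\int_0^\infty rf\,\big[\rho^2y'^2-(\rho-\rho^{-1})\,y(\rho y')'\big]\,dr\ge0. \tag{18}
$$

*Proof.* We may assume $l\ge1$. Set

$$
\xi=\rho^2-1,\qquad\lambda=\rho'/\rho,\qquad\sigma=(rf)'/(rf)=1/r-r,
$$

$$
X=rf\,(2\xi+1),\qquad Y=rf\,[\sigma\xi+\lambda(\xi+2)].
$$

Integration by parts turns (18) into $\int(Xy'^2+Yyy')\,dr$. Adding the total derivative $(Yy^2/2)'$ gives

$$
\int_0^\infty\big(Xy'^2+2Yyy'+\tfrac12Y'y^2\big)\,dr .
$$

The boundary terms vanish at infinity because of $f$. They vanish at zero because $y=O(r^{2l+1})$ and $y'=O(r^{2l})$. It therefore suffices to prove $XY'\ge2Y^2$.

Using $\xi'=2\lambda(\xi+1)$, we have

$$
\frac{XY'-2Y^2}{(rf)^2}=\sigma^2\xi+\sigma\lambda(2\xi^2+3\xi+4)+2\lambda^2(\xi^2-\xi-3)+(2\xi+1)\big[\xi\sigma'+(\xi+2)\lambda'\big]. \tag{19}
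$$

Regard the terms of (12), divided by $\rho$, as a probability distribution for the exponent $2j$. Let $\kappa$ be its mean and $\tau$ its variance. Then $\lambda=-\kappa/r$ and $\lambda'=(\kappa+\tau)/r^2$. Expression (19) becomes $\xi r^2+F_0+F_2/r^2$, where

$$
F_0=\kappa(2\xi^2+3\xi+4)-\xi(2\xi+3),
$$

$$
F_2=-2\xi^2+2\kappa(\xi-1)+2\kappa^2(\xi^2-\xi-3)+(2\xi+1)(\xi+2)\tau .
$$

The exponent is zero with probability $1/\rho$ and is otherwise at least $2$. Together with $\rho\le1+\xi/2$ and the Cauchy–Schwarz inequality, this gives

$$
\kappa\ge\frac{2(\rho-1)}\rho\ge\frac{4\xi}{3\xi+4}\ge\frac{\xi}{\xi+1},\qquad\tau\ge\frac{\kappa^2}{\rho-1}\ge\frac{2\kappa^2}{\xi}.
$$

Hence

$$
F_0\ge\frac{\xi(2\xi^2-5\xi+4)}{3\xi+4}>0,
$$

and

$$
\begin{aligned}
F_2&\ge-2\xi^2+2\kappa(\xi-1)+\frac{2\kappa^2(\xi+1)(\xi^2+2)}{\xi}\\
&\ge-2\xi^2+2\kappa(\xi^2+\xi+1)\ge\frac{2\xi}{\xi+1}>0 .
\end{aligned}
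$$

This proves the Lemma. ∎

Equations (16)–(18) imply $\Theta(\infty)\ge\Theta(0)>0$. By (15), this contradicts (13). The Proposition is proved, and with it Theorem 1.

## IV. Results and physical meaning

### A. Case of $p_\chi R\gg1$

Let $P\to\infty$ with $l/P\to b\in[0,\infty]$. We show that

$$
\frac{P}{\Gamma_l(P)}\to\sqrt{\frac2\pi}\,e^{-b^2/2}. \tag{20}
$$

Take $U=sf$ with $|s|\le CP$, and write $\psi=\psi_s$ and $T=\psi'^2+(P^2-V-U)\psi^2$. Then

$$
T'=-(V+U)'\psi^2,\qquad(rT-\psi\psi')'=(2P^2-2U-rU')\psi^2. \tag{21}
$$

If $b<\infty$, there is no turning point on $r\ge b+\epsilon$ for large $P$. The Liouville–Green estimates [11] give $T/P^2\to\sqrt{1-b^2/r^2}$ and $\psi\psi'/P^2\to0$ there, uniformly in $r$ and $s$. By (21),

$$
\int_0^r\psi^2\,dr'\to\tfrac12\sqrt{r^2-b^2}\qquad(r>b).
$$

By monotonicity the limit is zero for $r\le b$, and the integral is bounded by $C(1+r)$. Integration by parts and dominated convergence now give

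$$
\int_0^\infty f\psi^2\,dr\to\tfrac12\sqrt{\pi/2}\;e^{-b^2/2}.
$$

If $b=\infty$, then eventually $|U'|\le l(l+1)/r^3$ for all $r$. Integrating the first identity in (21) gives $l(l+1)\int\psi^2r^{-3}dr\le P^2$, so $\int f\psi^2dr\to0$. In both cases (20) follows from (8) and (9).

With $v_\chi=2P/m$, Eq. (2) thus reduces for fast daughters and bounded $l/P$ to

$$
g_l^*\simeq\sqrt{\frac\pi2}\,\frac{v_\chi}{m_\phi R}\,\exp\frac{l^2}{2(p_\chi R)^2}. \tag{22}
$$

This is what the criterion of Ref. [6] gives on a ray with impact parameter $l/p_\chi$. The fitted coefficient $1.2$ in (1) corresponds to $\sqrt{\pi/2}\approx1.253$.

### B. Case of slow daughter particles

At $P=0$ the operator $a_l(0)$ is positive. By the Birman–Schwinger principle, $\Gamma_l(0)$ is the depth at which $-\Delta-\gamma f$ first binds a state of angular momentum $l$. After rescaling $r$, $2\Gamma_l(0)$ is the critical strength of the well $e^{-r^2}$. Its published values are [12]

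$$
2\Gamma_l(0)\approx2.684,\quad12.1,\quad26.9\qquad(l=0,1,2).
$$

The kernel of $a(P^2+i0)$ is bounded in modulus by the positive kernel of $a(0)$, whose top eigenfunction is radial. Therefore

$$
\Gamma_l(P)\ge\Gamma_0(0)\qquad\text{for all }l\text{ and }P. \tag{23}
$$

The floor found in Ref. [3] is thus the finite depth needed to bind a particle in three dimensions.

There is also an explicit upper bound. The operator $\operatorname{Im}a_l(P^2+i0)$ has rank one and norm $P\int_0^\infty r^2fj_l(Pr)^2dr$. Weber's integral [10] then gives

$$
\Gamma_l(P)\le\frac2\pi\,\frac{e^{P^2}}{I_{l+1/2}(P^2)}. \tag{24}
$$

In particular, nothing singular happens at $P^2=l(l+1)$, where the fit (1) diverges.

### C. Case of general $m_\chi$ and $l$

We now restore all harmonics.

**Theorem 2.** *For every $\Lambda>0$ and $0<\eta<1$ there is an $m_0$ with the following property. Let $m\ge m_0$, $0\le M\le m/2$, $l\ge0$ and $\gamma\le\Lambda(1+P)$. In partial wave $l$, Eq. (3) has*

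1. *a growing mode with $\operatorname{Re}\omega=m/2$ if $\gamma\ge(1+\eta)\Gamma_l(P)$;*
2. *no growing mode if $\gamma\le(1-\eta)\Gamma_l(P)$.*

*Proof.* With $x_n=W^{1/2}\chi_n$ and $A_n=\gamma a_l(z_n)$, Eq. (4) becomes

$$
x_n=-A_n(x_{n-1}+x_{n+1}). \tag{25}
$$

The individual $A_n$ need not be small, so we estimate their products. We have

$$
(z-z')G(z)fG(z')=G(z)f-fG(z')+G(z)[-\Delta,f]G(z'),
$$

with $[-\Delta,f]=-\nabla\cdot(\nabla f)-(\nabla f)\cdot\nabla$ as operators. Writing $k_n^2=z_n$ and using (6), we get

$$
\|A_nA_j\|\le\frac{C\gamma^2}{|z_n-z_j|}\left(\frac1{1+|k_n|}+\frac1{1+|k_j|}\right). \tag{26}
$$

By (5), $|z_n-z_{n-1}|\ge m^2$ for $n\ne0$. Also $|k_n|\ge P$ for $n\ne-1$. Since $\gamma\le\Lambda(1+P)$ and $P\le m/2$,

$$
\|A_n\|\le C,\qquad\|A_nA_{n\pm1}\|\le C/m\qquad\text{if no index equals }-1. \tag{27}
$$

**Existence of a growing mode.** Take $\omega=m/2+i\mu$ with $\mu>0$, so that $z_{-1-n}=\bar z_n$. Let $\mathcal K$ act on square-summable sequences $(x_n)_{n\ge0}$ by $(\mathcal Kx)_n=A_n(x_{n-1}+x_{n+1})$, with the term $x_{-1}$ omitted. By (27), $\|\mathcal K\|\le C$ and $\|\mathcal K^2\|\le C/m$, uniformly in $\mu$.

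For large $m$, the equations (25) with $n\ge0$ can therefore be solved for any given $x_{-1}$. They give

$$
x_0=-Bx_{-1},\qquad B=\sum_{j\ge0}(\mathcal K^{2j})_{00}A_0=A_0+O(1/m).
$$

The operator $B$ is compact and continuous in $\mu$. It satisfies $B^T=B$, because it is a sum over closed walks in $n$ and transposition reverses each walk.

As $\mu\to0$, $\|A_0\|\to\gamma/\Gamma_l(P)\ge1+\eta$. As $\mu\to\infty$, $\|A_0\|\to0$. Hence $\|B\|=1$ for some $\mu>0$. By (S), there is a nonzero $x_0=-B\bar x_0$. Setting $x_{-1-n}=\bar x_n$ solves all of (25).

Finally, put $\chi_n=-G(z_n)W^{1/2}(x_{n-1}+x_{n+1})$. The bound $\|G(z_n)\|\le(|2n+1|m\mu)^{-1}$ and Eq. (4) show that this mode has finite energy.

**Absence of growing modes.** Suppose that statement 2 fails along a sequence with $m\to\infty$. We pass to subsequences as needed. Iterating (25) gives

$$
x_n=A_nA_{n-1}(x_{n-2}+x_n)+A_nA_{n+1}(x_n+x_{n+2}). \tag{28}
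$$

The even and odd subsequences of $(x_n)$ are bounded, and neither vanishes identically. There are three cases.

*(a) $P$ stays bounded.* Then $\gamma$ is bounded, and by (26) all neighbouring products tend to zero except possibly those of the pair $(0,-1)$. Applying (28) to even $n$ shows that $x_0$ dominates the other even components. With $\|x_0\|=1$,

$$
x_0=A_0A_{-1}x_0+o(1). \tag{29}
$$

By (26), $\zeta$ must stay bounded, so we may assume that $P$, $\gamma$ and $\zeta$ converge. The three-dimensional operators $\gamma^2a(z_0)a(z_{-1})$ then converge in norm to a compact operator. Thus $x_0$ converges strongly along a subsequence, on which $l$ is eventually constant. The limit gives $D(\zeta)=0$ with $\operatorname{Im}\zeta\ge0$ and $\gamma\le(1-\eta)\Gamma_l(P)$. This contradicts Theorem 1.

*(b) $P\to\infty$ and $|k_{-1}|\to\infty$.* By (26), the products of the pair $(-1,-2)$ tend to zero. If $|k_{-1}|<P/2$, then $A_0A_{-1}$ also tends to zero, and otherwise it is bounded by (6). So (29) holds again.

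Equations (26) and (29) now force $|k_{-1}|\ge P/2$ and $|\zeta|\le CP$. Hence $k_0$ and $-\bar k_{-1}$ both equal $P+O(1)$.

The function $k\,a_l(k^2)$ is bounded and analytic for $\operatorname{Im}k>0$, so it is the Poisson integral of its boundary values. At $k=P+O(1)$, all but $o(1)$ of the Poisson weight lies within $\sqrt P$ of $P$. By (20), the boundary norm on that interval is uniformly $P/\Gamma_l(P)+o(1)$. Since $\gamma/P$ is bounded,

$$
\|A_0\|,\ \|A_{-1}\|\le\frac{\gamma}{\Gamma_l(P)}+o(1)\le1-\eta+o(1).
$$

This contradicts (29).

*(c) $P\to\infty$ and $k_{-1}\to k_*$, with $k_*$ finite.* By (26), $A_{-1}A_0$ and $A_{-1}A_{-2}$ are bounded. Applying (27) and (28) to odd $n$, with $\|x_{-1}\|=1$, gives

$$
x_{-1}=A_{-1}(A_0+A_{-2})x_{-1}+o(1). \tag{30}
$$

The operator $f^{1/2}G(z_{-1})f(-\Delta)f^{-1/2}$ is uniformly bounded. To see this, commute the Laplacian to the left and use (6) and $G(z)(-\Delta)=1+zG(z)$. Writing $G(z_j)=z_j^{-1}[-1+(-\Delta)G(z_j)]$ therefore yields

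$$
A_{-1}A_j=-\frac{\gamma^2}{z_j}\,a_l(z_{-1})f+O(1/P),\qquad j=0,-2 .
$$

Put $w=\omega-m$. Since $w^2=M^2+O(1)$ and $\operatorname{Re}w\le0$, we have $w=-M+O(1)$. Moreover,

$$
z_0-z_{-1}=m(m+2w),\qquad z_{-2}-z_{-1}=m(m-2w),
$$

$$
(m+2w)(m-2w)=4(P^2-z_{-1}).
$$

The arguments of $z_0$ and $z_{-2}$ therefore tend to zero. We may assume that $\gamma^2(z_0^{-1}+z_{-2}^{-1})\to c\ge0$.

By compactness, (30) gives a nonzero regular solution of

$$
(-\Delta+cf^2-k_*^2)\psi=0
$$

in a fixed partial wave, with the behaviour at infinity prescribed by $G(k_*^2)$. For $\operatorname{Im}k_*>0$ or $k_*=0$, multiplication by $\bar\psi$ and integration exclude this, because $cf^2\ge0$. For real $k_*\neq0$, current conservation makes the amplitude at infinity vanish, so $\psi=0$. This is the final contradiction. ∎

## V. Summary and discussions

For fixed $l$, continuity and (20) show that $\Gamma_l(P)/(1+P)$ is bounded. Theorem 2 therefore proves Eq. (2), uniformly over $0\le m_\chi\le m_\phi/2$. The theorem is also uniform in $l$. Since $\min_l\Gamma_l\le\Gamma_0$, it gives the threshold for the I-ball as a whole:

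$$
g^*=\frac{2\min_l\Gamma_l(p_\chi R)}{(m_\phi R)^2}\,[1+o(1)]. \tag{31}
$$

By (23), the minimum over this mass range is

$$
g^*_{\min}=\frac{2\Gamma_0(0)+o(1)}{(m_\phi R)^2},\qquad2\Gamma_0(0)\approx2.684. \tag{32}
$$

This replaces the coefficient $2$ estimated in Ref. [3] from finite-volume computations at $m_\phi R=10$ and $20$. The same function $\Gamma_l$ describes this floor, the ray limit (22), and the crossover between them. Evaluating it requires only two static radial Schrödinger equations.

Theorem 1 extends to other profiles. The one-channel argument needs only that $W$ is positive, decreasing and rapidly decaying. In (16), $rW$ is replaced by $-W'$. Inequality (18) is linear in this weight and, by scaling, holds for Gaussians of every width. The proof therefore covers any bounded, exponentially decaying, positive superposition of Gaussians, including the common oscillon profile $\operatorname{sech}r$.

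The results have several limits. They concern the onset of growth on a fixed background, and do not determine backreaction or the fastest growth rate above threshold. We have not obtained a rate for the $o(1)$ in (2), nor proved that $l=0$ minimizes $\Gamma_l(P)$ at every intermediate $P$. Masses above $m_\phi/2$, where higher resonance bands matter [5], are not covered.

## VI. Conclusions

We have determined the critical coupling for Bose-enhanced decay of a large Gaussian-type I-ball, for every angular momentum and every daughter mass up to $m_\phi/2$. Growth begins when the attractive and repulsive phase shifts differ by $\pi/2$. The monotonicity formula (16) and inequality (18) exclude an earlier instability with unequal daughter energies, and the remaining harmonics do not change the leading threshold. The criterion recovers the known eikonal condition for fast daughters and becomes the binding condition of a Gaussian well for daughters at rest.
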